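\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\mathbf p}
\newcommand{\ve}{\varepsilon}
\newcommand{\link}[1]{\xrightarrow{\,#1\,}}
\newcommand{\la}[1]{\langle #1\rangle}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On Miyawaki lifts for unitary groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Miyawaki lift from $\U(m)$ to $\U(2n-m)$ whose kernel is an Ikeda lift on $\U(n,n)$, for all $m\le n$ and over any number field. For cuspidal representations with generic A-parameter, we prove that the lift is square integrable whenever its expected parameter is discrete, and we decide when it is nonzero. The criterion is purely local if $m<n$, and involves one central L-value if $m=n$. For $m=n-1$ and $m=n$ we also prove that a nonzero lift is irreducible and compute all its local components. The case $(n,m)=(2,1)$ is due to Ito.
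\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Miyawaki lift, introduced by Ikeda \cite{Ik06}, is obtained by restricting an Ikeda lift to a product of two smaller groups and integrating it against a cusp form on one of them. Its Hermitian version is due to Atobe and Kojima \cite{AK}. These papers compute the Hecke eigenvalues of the lift, provided that it is nonzero.

Ito \cite{Ito} formulated the theory for unitary groups as follows. Let $E/F$ be a quadratic extension of number fields and $\HH$ the hyperbolic Hermitian plane. Write
$$\HH^n=V_1\perp V_2,\qquad \dim V_1=m\le n,\qquad r=n-m.$$
Let $\Pi$ be an Ikeda lift, that is, an irreducible discrete automorphic representation of $\U(\HH^n)$ with A-parameter $\phi[n]$, where $\phi$ is generic of dimension two. The Miyawaki lift $\M_\Pi(\pi)$ of a cuspidal representation $\pi$ of $\U(V_1)$ is the space of functions on $\U(V_2)(\A)$ spanned by
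$$\M_\F(f)(h)=\int_{[\U(V_1)]}\F(g,h)\overline{f(g)}\,dg,\qquad \F\in\Pi,\ f\in\pi.$$
Ito asked when this space is square integrable, when it is nonzero, and what its constituents are. He answered these questions for $(n,m)=(2,1)$. For $\pi$ with generic parameter, we answer the first two in all ranks, and the third whenever the lift also has a generic parameter.

\begin{theo}[Theorem \ref{T:main}]
Let $\pi$ be irreducible and cuspidal with generic A-parameter $\lambda$. Put $\psi=(\lambda^\vee\otimes\det\phi)\boxplus\phi[r]$. Assume that $\psi$ is discrete, which is automatic unless $r=1$.
\begin{enumerate}
\item $\M_\Pi(\pi)$ is square integrable and has A-parameter $\psi$.
\item If $r\ge1$, then $\M_\Pi(\pi)\ne0$ if and only if a condition $(C_r)$, stated in terms of local parameters and root numbers, holds at every nonsplit place. If $r=0$, the same is true with the additional condition $L(\frac12,\lambda\times\phi^\vee)\neq0$.
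\item If $r\le1$, then $\M_\Pi(\pi)$ is zero or irreducible cuspidal, and its local components are given explicitly.
\end{enumerate}
\end{theo}

No assumption is made on $E/F$ or $V_1$, on ramification, on the archimedean components, or on local temperedness. For $r\ge2$ we do not determine which members of the nontempered packet occur, and we do not treat nongeneric $\lambda$.

Ito's proof depends on the isomorphism $\mathrm{PGU}(2,2)\simeq\mathrm{PGSO}(4,2)$. Among other earlier results, the case $n=m=1$ is the theorem of Tunnell and Waldspurger on toric periods. Atobe \cite{At15} treated classical forms with $n=m=2$, and Kim and Yamauchi \cite{KY} studied nonvanishing in special holomorphic cases. Ito \cite{Ito2} proved local nonvanishing at finite split places.

Our strategy comes from Atobe's work on holomorphic Hilbert--Siegel forms \cite{At20}. He used see-saw identities to reduce nonvanishing to the Gan--Gross--Prasad conjecture and a further hypothesis. For unitary groups the conjecture is now a theorem \cite{BPCZ,BLX}. We alternate a Bessel see-saw with a Fourier--Jacobi see-saw, and let the induction compute the local components as well. The auxiliary cusp forms which this requires are constructed by variants of the method of Burger and Sarnak \cite{BS}, in the spirit of \cite{Pr,Zh}. We also need the Fourier--Jacobi coefficients of all Ikeda lifts; for holomorphic lifts these were studied by Yamana \cite{Ya} and Takeda \cite{Ta}.

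Section \ref{S:ec} collects the results that we quote. The main theorem is stated in \S\ref{S:im}. In \S\ref{S:fj} we prove square integrability and compute Fourier--Jacobi coefficients. The proof is completed in \S\ref{S:mt}.

\subsection*{Notation}
We write $\A$ for the adeles of $F$, $[G]=G(F)\backslash G(\A)$, and $\ve$ for the quadratic character of $E/F$ and for its local components. We fix a nontrivial character $\psi_F$ of $\A/F$, an element $\kappa\in E^\times$ of trace zero, and a Hecke character $\mu$ of $E$ extending $\ve$. The conjugate dual of $x$ is $x^*$.

For a Hermitian space $V$ of dimension $k$, we denote by $V^-$ the space with the opposite form, and locally we put $d(V)=\ve((-1)^{k(k-1)/2}\det V)$. The line with form $aN_{E/F}$ is $\la a$. Parabolic induction is normalized. Automorphic forms are smooth but need not be $K_\infty$-finite. All functionals below are continuous, so we do not distinguish a square integrable representation from its dense invariant subspaces.

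\section{Endoscopic classification and Gan--Gross--Prasad periods}\label{S:ec}
\subsection{Local theory}
Let $v$ be a nonsplit place, which we drop from the notation. A \emph{parameter} is a conjugate selfdual representation $\lambda$ of the Langlands group $L_E$, with a specified parity, whose irreducible constituents have exponents in $(-\frac12,\frac12)$. We write $x\in\lambda$ if $x$ is an irreducible constituent which is conjugate selfdual of that parity. A \emph{label} $\eta$ assigns a sign to each $x\in\lambda$, so it is a character of the component group. We write $\p=(\lambda,\eta)$.

For parameters $x,y$ of opposite parity put
$$[x,y]=\epsilon\bigl(\tfrac12,x\otimes y^\vee,\psi_F(\mathrm{Tr}_{E/F}(\kappa\,\cdot))\bigr)\in\{\pm1\}.$$
This symbol is multiplicative in direct sums, and by \cite[\S5]{GGP},
\begin{equation}\label{E:br}
[x,\xi\oplus\xi^*]=1,\qquad [y,x]=\ve(-1)^{\dim x\dim y}[x,y].
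\end{equation}
If $v$ is real, we identify the character $(z/\bar z)^x$ with $x\in\frac12\mathbb Z$, choosing $E\simeq\mathbb C$ so that $[x,y]=\mathrm{sgn}(x-y)$.

We normalize the local Langlands correspondence as in \cite[\S2]{GI}, with $\delta=\kappa$. If $\lambda$ has parity $(-1)^{\dim\lambda-1}$, it attaches to $\p$ a Hermitian space $V(\p)$ and an irreducible representation $\pi(\p)$ of $\U(V(\p))$, which equals its standard module. If $x_1,\dots,x_k$ are the $x\in\lambda$, listed with multiplicity, then
\begin{equation}\label{E:sp}
d(V(\p))=\prod_i\eta(x_i),\qquad p-q=\sum_i(-1)^{i-1}\eta(x_i).
\end{equation}
The second formula gives the signature $(p,q)$ when $v$ is real and $x_1\ge\dots\ge x_k$. We define $V(\p)$ by \eqref{E:sp} for the other parity as well. It does not change if $\lambda$ is twisted by a conjugate selfdual character.

\begin{defi}
Let $\lambda,\lambda'$ have opposite parity and let $a\in F^\times$. We write $(\lambda,\eta)\link a(\lambda',\eta')$, and say that the two are \emph{linked}, if
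$$\eta(x)=\ve(a)^{\dim x}[x,\lambda']\quad(x\in\lambda),\qquad \eta'(x)=\ve(-a)^{\dim x}[x,\lambda]\quad(x\in\lambda').$$
\end{defi}
Thus $\lambda,\lambda',a$ determine both labels, and $\p\link a\p'$ is equivalent to $\p'\link{-a}\p$.

\begin{lemm}\label{L:rel}
If $\p\link a\p'$ and $\dim\lambda-\dim\lambda'=0,1,2$, then $V(\p)$ is isometric to $V(\p')$, $V(\p')\perp\la a$, $V(\p')\perp\HH$, respectively.
\end{lemm}
\begin{proof}
Let $k,k'$ be the dimensions. By \eqref{E:br}, $d(V(\p))d(V(\p'))=\ve(a)^k\ve(-a)^{k'}\ve(-1)^{kk'}$, which settles the finite places. At a real place, merge the lists for $\lambda$ and $\lambda'$ in decreasing order. The $j$-th entry contributes $\mathrm{sgn}(a)(-1)^{j-1}$ to the difference of the two sums in \eqref{E:sp}. So this difference is $0$ or $\mathrm{sgn}(a)$ according as $k+k'$ is even or odd.
\end{proof}

\subsection{Global theory}
Like \cite{Ito}, we rely on the endoscopic classification \cite{Mok,KMSW}; see also \cite{CZ}. The discrete spectrum of a unitary group is the sum of spaces $L^2_\psi$ indexed by discrete A-parameters. The parameter determines almost all local components, the components at split places, and the infinitesimal character. If $\psi=\lambda$ is generic, then $L^2_\lambda$ is cuspidal and multiplicity free. Its constituents are the representations $\otimes_v\pi(\lambda_v,\eta_v)$ of the given group such that $\prod_v\eta_v(x_v)=1$ for each cuspidal summand $x$ of $\lambda$. The exponents of $\lambda_v$ are at most $\frac12-\frac1{(\dim\lambda)^2+1}$ in absolute value \cite{MS}. For nongeneric parameters we use the multiplicity formula only on $\U(\HH^n)$.

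\subsection{Periods}
Let $\omega_a$ be the Weil representation of $\U(V)$ attached in \cite{GI} to $\psi_a=\psi_F(a\,\cdot)$, $\mu$ and the skew-Hermitian space $\kappa V$. If $V=\HH\perp V'$, the stabilizer of an isotropic vector of $\HH$ is the Jacobi group $J(V')=H(V')\rtimes\U(V')$, where $H(V')$ is a Heisenberg group with center $Z$. Evaluation at $1$ in the mixed model gives the Weil representation of $J(V')$, also written $\omega_a$. We identify $Z$ with $\mathbb G_a$ so that it acts by $\psi_a$. Globally, $\omega_a$ is realized on theta functions $\theta$.

Let $\pi,\pi'$ be representations of $\U(V),\U(V')$. We consider three periods:
\begin{align*}
&(\mathrm B)&&V=V'\perp\la a,&&\textstyle\int_{[\U(V')]}f\overline{f'};\\
&(\FJ_0)&&V=V',&&\textstyle\int_{[\U(V')]}f\overline{f'\theta}\quad(\theta\in\omega_a);\\
&(\FJ_2)&&V=\HH\perp V',&&\textstyle\int_{[J(V')]}f\overline{f'\theta}\quad(\theta\in\omega_a).
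\end{align*}
Let $\lambda$ be the parameter of $\pi$. Let $\lambda'$ be the parameter of $\pi'$ in case (B), and its twist by $\mu$ in the other cases. Let $\p_v,\p'_v$ be the corresponding labelled parameters.

\begin{theo}\label{T:ggp}
\begin{enumerate}
\item[(a)] At a nonsplit place, a nonzero local invariant functional of the given type exists if and only if $\p_v\link a\p'_v$. At a finite split place it exists for all generic $\pi_v,\pi'_v$.
\item[(b)] In case $(\FJ_0)$, for tempered $\pi_v,\pi'_v$, it exists if and only if the integral of matrix coefficients of $\pi_v\otimes\overline{\pi'_v}\otimes\overline{\omega_a}$ is not identically zero.
\item[(c)] If $\pi,\pi'$ are irreducible cuspidal with generic parameters, the period is nonzero if and only if $\p_v\link a\p'_v$ for all nonsplit $v$ and $L(\frac12,\lambda\times\lambda'^\vee)\ne0$. Here $L$ is the complete L-function.
\end{enumerate}
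\end{theo}
Part (a) is proved in \cite{BP,GI} at finite nonsplit places and in \cite{Xue} at real places; for split places see \cite{JPSS,Liu}. Our form of the recipe follows from \cite[\S3]{GI} by two rules of \cite[\S2]{GI}. Scaling the form or the additive character by $a$ multiplies a label by $\ve(a)^{\dim x}$. Passing to the contragredient of $\pi'_v$ multiplies its label by $\ve(-1)^{(\dim\lambda'-1)\dim x}$. Part (b) is \cite[Theorem 1.3]{BLX}. Part (c) follows from \cite{BPCZ} and \cite[Theorem 1.1]{BLX}, together with (a) and multiplicity one.

\section{Ikeda lifts and Miyawaki lifts}\label{S:im}
\subsection{Ikeda lifts}
Let $\phi$ be either a conjugate selfdual cuspidal representation of $\GL_2(\A_E)$ of parity $(-1)^n$, or the sum of two distinct Hecke characters of that parity. An \emph{Ikeda lift} is an irreducible constituent of $L^2_{\phi[n]}$ on $\U(\HH^n)$. The representations $I_n(\tau)$ of \cite{Ito} are finite direct sums of these.

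A nonsplit place is \emph{of type 2} if $\phi_v=\mu_1\oplus\mu_2$ with $\mu_1,\mu_2\in\phi_v$, possibly equal. We fix their order. The following facts are known \cite[\S3.3]{Ito}, \cite{Moe,MR}. If $v$ is not of type 2, the packet of $\phi_v[n]$ is a single irreducible representation. At a finite place of type 2 it consists of two, with different labels. At a real place of type 2 it is multiplicity free with at most $n+1$ irreducible members. If $\phi_v=\xi\oplus\xi^*$, as happens for almost all $v$, the sum of the packet is $I_n(\xi)=\xi\circ\det_n\rtimes1$.

Let $N$ be the unipotent radical of the Siegel parabolic subgroup. We index its characters $\psi_B$ by Hermitian matrices $B$, in such a way that $N$ acts at a point $x$ of the Schr\"odinger model $\mathcal S(W^n)$ through $\psi_{(x,x)}$.

\begin{lemm}\label{L:W}
At a place of type 2, the members of the packet can be written $\Pi_v(W)$, where $W$ runs over the $n$-dimensional Hermitian spaces, so that for nondegenerate $B$,
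$$\mathrm{Hom}_N(\Pi_v(W),\psi_B)\ne0\iff B\simeq W.$$
\end{lemm}
\begin{proof}
Over a suitable number field, globalize $\mu_1,\mu_2$ to distinct characters $\dot\mu_1,\dot\mu_2$ of parity $(-1)^n$, and $W$ to an anisotropic space $\dot W$. Let $\chi$ be the character of $[\U(1)]$ with base change $\dot\mu_2\dot\mu_1^{-1}$. Consider the theta lift of $\chi\circ\det$ from $\U(\dot W)$ to $\U(\HH^n)$, with splitting character $\dot\mu_1$. Unfolding shows that its $\dot W$-th Fourier coefficient is nonzero, and that its singular coefficients vanish because $\chi\ne1$. So it is nonzero and cuspidal, with parameter $(\dot\mu_1\boxplus\dot\mu_2)[n]$.

The local theta lift $\Pi_v(W)$ therefore lies in the packet and has a $\psi_W$-functional. Being a quotient of $\mathcal S(W^n)$, it has no $\psi_B$-functional for other nondegenerate $B$. Hence the $\Pi_v(W)$ are distinct, and by counting they exhaust the packet.
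\end{proof}
So an Ikeda lift $\Pi$ is determined by its spaces $W_v$ at the places of type 2.

\subsection{The local conditions}
Recall that $V_2^-\simeq V_1\perp\HH^r$. Put $x^\dagger=x^\vee\otimes\det\phi$, so that $\phi^\dagger=\phi$. At a nonsplit place we put
$$(\lambda,\eta)^\dagger=\bigl(\lambda^\dagger,\ x^\dagger\mapsto\ve(-1)^{\dim\lambda\dim x}\eta(x)\bigr).$$
Since $[x^\dagger,y^\dagger]=[y,x]$, formulas \eqref{E:br} and \eqref{E:sp} give
\begin{equation}\label{E:dag}
V(\p^\dagger)\simeq V(\p)^-,\qquad \p\link a\p'\iff\p^\dagger\link{a'}\p'^\dagger,\quad a'=(-1)^{\dim\lambda-\dim\lambda'}a.
\end{equation}

\begin{defi}\label{D:C}
Let $v$ be nonsplit. Let $\p=(\lambda,\eta)$ satisfy $V(\p)\simeq V_1$, the parity of $\lambda$ being $(-1)^{r-1}$ times that of $\phi$. Let $W$ be a Hermitian space of dimension $m+r$. We define conditions on $(\p,W)$. The requirements involving $W$ are imposed only if $v$ is of type 2.
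\begin{itemize}
\item[$(C_0)$] $V(\lambda,\eta[\cdot,\phi])\simeq V_1$ and $V(\lambda,\eta[\cdot,\mu_1])\simeq W$.
\item[$(C_1)$] $\eta$ extends to a label $\zeta$ of $\lambda\oplus\phi$ with $V(\lambda\oplus\phi,\zeta)\simeq V_1\perp\HH$ and $V(\lambda\oplus\mu_1,\zeta)\simeq W$.
\item[$(C_r)$] For $r\ge2$: there are $a$, $W'$ and an $m$-dimensional $\p'$ such that $\p\link a\p'$, $W\simeq\la a\perp W'$, and $(\p',W')$ satisfies $(C_{r-1})$.
\end{itemize}
\end{defi}
The label $\zeta$ in $(C_1)$ is unique. Indeed, comparing discriminants gives
\begin{equation}\label{E:zeta}
\zeta(\phi)=1\ \text{ if $\phi$ is irreducible},\qquad \zeta(\mu_1)=\zeta(\mu_2)=d(V_1)d(W)\ \text{ in type 2}.
\end{equation}
At a finite place, $(C_1)$ just says that \eqref{E:zeta} is compatible with $\eta$. All the conditions are invariant under twisting $\lambda$ and $\phi$ by the same conjugate selfdual character.

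\subsection{Main theorem}
\begin{theo}\label{T:main}
Let $\Pi\subset L^2_{\phi[n]}$ be an Ikeda lift. Let $\pi=\otimes_v\pi(\lambda_v,\eta_v)$ be an irreducible cuspidal representation of $\U(V_1)$ with generic parameter $\lambda$, where $1\le m\le n$. If $r=1$, assume that $\lambda$ and $\phi$ have no common cuspidal summand.
\begin{enumerate}
\item We have $\M_\Pi(\pi)\subset L^2_{\lambda^\dagger\boxplus\phi[r]}$.
\item $\M_\Pi(\pi)\ne0$ if and only if $((\lambda_v,\eta_v),W_v)$ satisfies $(C_r)$ for every nonsplit $v$ and, in case $r=0$, $L(\frac12,\lambda\times\phi^\vee)\ne0$.
\item If $r\le1$ and $\M_\Pi(\pi)\ne0$, then $\M_\Pi(\pi)$ is irreducible, cuspidal, and isomorphic to $\otimes_v\sigma_v$. Here $\sigma_v$ is determined by its parameter if $v$ splits, and otherwise
$$\sigma_v=\begin{cases}\pi\bigl((\lambda_v,\eta_v[\cdot,\phi_v])^\dagger\bigr)&\text{if }r=0,\\ \pi\bigl((\lambda_v\oplus\phi_v,\zeta_v)^\dagger\bigr)&\text{if }r=1.\end{cases}$$
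\end{enumerate}
\end{theo}

For $m=1$ the criterion becomes very simple.

\begin{cor}
Let $m=1$ and $n\ge3$. Then $\M_\Pi(\pi)\ne0$ if and only if
\begin{equation}\label{E:ineq}
t_v(\lambda_v-\mu_j)\ge n/2\qquad(j=1,2)
\end{equation}
at each real place of type 2 where $W_v$ is definite. Here $t_v=1$ if $V_{1,v}$ and $W_v$ have the same sign, and $t_v=-1$ otherwise.
\end{cor}
\begin{proof}
A labelled character is linked to any character of the opposite parity, for a suitable $a$. So in $r-1$ steps we can reach a character $\beta$ not contained in $\phi_v$. It satisfies $(C_1)$ unless $v$ is real of type 2.

In that case assume $V_{1,v}$ positive; the other case follows by reversing all signs. Then $x\link a x'$ means $\mathrm{sgn}(x-x')=\mathrm{sgn}(a)$. By \eqref{E:sp}, $(\beta,\HH)$ always satisfies $(C_1)$, which settles indefinite $W_v$. For a definite plane of sign $t$, $(C_1)$ means $t(\beta-\mu_j)\ge1$ for $j=1,2$. If $W_v$ is definite of sign $t$, all the $a$ have sign $t$. Each of the $r-1$ steps then decreases $tx$ by an arbitrary element of $\frac12+\mathbb Z_{\ge0}$, and we get \eqref{E:ineq}.
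\end{proof}

\begin{rem}
Let $(n,m)=(2,1)$, $\det\phi=1$ and $V_1=\la{-1}$. The sign which labels $\Pi_v$ in \cite{Ito} is $d(W_v)$. The label of $\sigma_v$ is $1$ on $\lambda_v^{-1}$ and $d(W_v)$ on $\mu_1,\mu_2$, so we recover the theorem of \cite[\S3.5]{Ito}. At real places our condition is \eqref{E:ineq} with $n=2$, which reads $|2s|>k$ in the notation there. Part (c) of that theorem has the inequalities the other way round. This appears to be a misprint, since the $K$-types in \cite[\S4.5]{Ito} agree with \eqref{E:ineq}.
\end{rem}

\begin{rem}
Let $v$ be real of type 2, $W_v$ positive definite, and $V_{1,v}$ of signature $(p,q)$. Let $\pi_v$ be the holomorphic discrete series with parameter $x_1>\dots>x_m$, whose label is $(-1)^{i-1}$ for $i\le p$ and $(-1)^i$ for $i>p$. Then $(C_r)$ holds if $x_p-\mu_j$ and $\mu_j-x_{p+1}$ are at least $(r+1)/2$ for $j=1,2$. For $r\le1$ this is \eqref{E:sp}. For $r\ge2$, take $a=1$ and move each $x_i$ by $\frac12$ towards the $\mu_j$.
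\end{rem}

\section{Square integrability and Fourier--Jacobi coefficients}\label{S:fj}
\subsection{Degenerate principal series}
For a smooth representation $\Xi$ of $\U(\HH\perp V')$ at a finite place, define the representation $\FJ_a(\Xi)$ of $\U(V')$ by $\Xi_{Z,\psi_a}=\omega_a\otimes\FJ_a(\Xi)$. The following computations are standard; compare \cite{At20} for the symplectic case.

\begin{lemm}\label{L:dps}
Let $v$ be finite and $|\xi|=|\cdot|_{E_v}^t$ with $t\ge0$.
\begin{enumerate}
\item[(a)] $\FJ_a(I_n(\xi))\simeq I_{n-1}(\xi\mu^{-1})$.
\item[(b)] If the parameter of $\pi_v$ has exponents in $(-\frac12,\frac12)$, then $(I_n(\xi)\otimes\pi_v^\vee)_{\U(V_1)}$ is a quotient of $\xi\circ\det_r\rtimes(\pi_v^\vee\otimes\xi\circ\det)$.
\item[(c)] Let $v$ be split and $\xi$ unramified. Let $\rho$ be an irreducible supercuspidal representation of $\U(V_1)$, ramified if $m=1$. Then $\rho$ is a quotient of $I_n(\xi)|_{\U(V_1)}$.
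\end{enumerate}
\end{lemm}
\begin{proof}
We filter $I_n(\xi)$ by orbits on the variety of maximal isotropic subspaces $X$.

(a) The group $J(V')$ has an open orbit, and $Z$ acts trivially on the subquotients supported outside it. The stabilizer in the open orbit is the product of the Siegel parabolic subgroup of $\U(V')$ and a Lagrangian subgroup of $H(V')$. By the Schr\"odinger model, the $(Z,\psi_a)$-coinvariants are $\omega_a\otimes I_{n-1}(\xi\mu^{-1})$.

(b), (c) The orbits of $\U(V_1)\times\U(V_2)$ are indexed by $k=\dim(X\cap V_1)$, which is a pair of integers if $v$ splits. The open orbit $k=0$ contributes $\xi\circ\det_r\rtimes(C_c^\infty(\U(V_1))\otimes\xi\circ\det)$. This has the coinvariants stated in (b), and it has $\rho$ as a quotient. As a representation of $\U(V_1)$, any other piece is induced from the stabilizer of $X\cap V_1$, with $\GL_k$ acting by $\xi(\det)|\det|^{(r+k)/2}$ (componentwise if $v$ splits). This exponent is at least $\frac12$, so by second adjointness $\pi_v$ is not a quotient of such a piece. In the situation of (c), these pieces do not meet the Bernstein component of $\rho$.
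\end{proof}

\subsection{Square integrability}
By Lemma \ref{L:dps}(b), the next proposition proves Theorem \ref{T:main}(1).

\begin{prop}\label{P:L2}
Let $\psi=\lambda\boxplus\phi[r]$ be a discrete A-parameter of a unitary group $G$, with $\lambda$ generic or empty. Let $\mathcal A$ be an invariant space of smooth functions of uniform moderate growth on $[G]$. Suppose that for almost all $v$, $\mathcal A$ is a quotient of a direct sum of copies of $\Xi_v=\xi_v\circ\det_r\rtimes\pi_v$. Here $\phi_v=\xi_v\oplus\xi_v^*$, and $\pi_v$ is unramified with parameter $\lambda_v$. Then $\mathcal A\subset L^2_\psi$.
\end{prop}
\begin{proof}
Let $\Phi\in\mathcal A$, and let $P$ be a parabolic subgroup with Levi subgroup $M$. Pair the normalized constant term $\Phi_P$ over $M(F)\backslash M(\A)^1$ with a form in a cuspidal representation $\tau$. This gives a function on $\mathfrak a_M$. The Jacquet modules of $\Xi_v$ have finite length. So the translates of this function by the lattice coming from the $F_v$-points of the split center of $M$ span a space of bounded dimension. Two such lattices, for different residue characteristics, generate a dense subgroup. Hence the function is an exponential polynomial of bounded degree.

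We call the twist of $\tau$ by one of the exponents a \emph{cuspidal datum}, and write it as
$$\rho_1|\cdot|^{s_1}\boxtimes\dots\boxtimes\rho_k|\cdot|^{s_k}\boxtimes\tau_0,$$
with $\rho_i$ unitary cuspidal on $\GL_{n_i}(\A_E)$ and $s_i$ real. At each place where the hypothesis holds, it is a subquotient of a Jacquet module of $\Xi_v$. Let $X(\psi)$ be the cuspidal support of the isobaric representation attached to $\psi$, and let $\psi_0$ be the parameter of $\tau_0$. By \cite{JS},
\begin{equation}\label{E:JS}
X(\psi)=X(\psi_0)+\sum_i\bigl(\rho_i|\cdot|^{s_i}+\rho_i^*|\cdot|^{-s_i}\bigr).
\end{equation}
In particular, all cuspidal data give the infinitesimal character of $\psi$. A power of the corresponding maximal ideal kills the cuspidal parts of all the $\Phi_P$, and hence kills $\Phi$. So $\Phi$ is an automorphic form.

If $r\le1$, the elements of $X(\psi)$ are distinct and conjugate selfdual. Then \eqref{E:JS} forces $k=0$, and $\Phi$ is cuspidal.

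Let $r\ge2$. An element of $X(\psi)$ is repeated only if $r$ is odd and it is a common summand of $\lambda$ and $\phi$; it then occurs twice. So each $\rho_i$ is a summand of $\phi$, each $s_i$ lies in $\frac12\mathbb Z$, and the pairs $(\rho_i,|s_i|)$ are distinct.

Choose a place $w$ of $E$, over a split place $v$ where the hypothesis holds, such that $\phi_w=\xi_1\oplus\xi_2$ is tempered. This is possible by \cite{Ra}. If $\phi$ is not cuspidal, we also require $\xi_1\ne\xi_2$. Fix $j\le k$ and apply the geometric lemma to $\Xi_v$. The cuspidal supports of the $\rho_{i,w}|\cdot|^{s_i}$, $i\le j$, together consist of some constituents of $\lambda_w$ and of initial parts of the two segments
$$\xi_l|\cdot|^{(1-r)/2},\ \dots,\ \xi_l|\cdot|^{(r-1)/2}\qquad(l=1,2).$$
The constituents of $\lambda_w$ which occur have exponent in $\frac12\mathbb Z\cap(-\frac12,\frac12)=\{0\}$. Neither initial part is a whole segment, since the $(\rho_i,|s_i|)$ are distinct. Therefore
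\begin{equation}\label{E:neg}
n_1s_1+\dots+n_js_j\le0,\quad\text{with equality only if }s_1=\dots=s_j=0.
\end{equation}

Suppose that some cuspidal datum has $s_1=\dots=s_j=0$ with $j\ge1$, and choose it with $n_1+\dots+n_j$ maximal. Then $r\ge3$ is odd. Take the constant term along the parabolic subgroup with these $j$ blocks, and the leading coefficient of its component along $\rho_1\boxtimes\dots\boxtimes\rho_j$. We get a nonzero automorphic form on a smaller unitary group. By maximality and \eqref{E:neg}, it satisfies Langlands' criterion for square integrability \cite[I.4.11]{MW}. So $X(\psi)-2(\rho_1+\dots+\rho_j)$ comes from an A-parameter. This is impossible, since it contains $\rho_1|\cdot|$ but not $\rho_1$.

Thus \eqref{E:neg} is always strict, and $\Phi$ is square integrable by the same criterion.
\end{proof}

\subsection{Fourier--Jacobi coefficients of Ikeda lifts}
Let $\Phi$ be an automorphic form on $\U(\HH\perp V')$, and let $\Phi_a$ be its $\psi_a$-th Fourier coefficient along $Z$. For $a\ne0$ and $\theta\in\omega_a$ put
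$$\FJ(\Phi,\theta)(g)=\int_{[H(V')]}\Phi(hg)\overline{\theta(hg)}\,dh,\qquad g\in\U(V')(\A).$$
By \cite[\S1]{Ik94}, on $J(V')(\A)$ we have
$$\int_{Z(\A)\backslash H(V')(\A)}\Phi_a(\,\cdot\,h)\overline{\la{\omega_a(h)\theta,\theta'}}\,dh=\theta'\cdot\FJ(\Phi,\theta).$$
These matrix coefficients span a dense subspace of the Schwartz space. Letting $\FJ_a(\Pi)$ be the span of the $\FJ(\F,\theta)$ with $\F\in\Pi$, we obtain:
\begin{itemize}
\item[(T)] $\Phi_a$ is a limit, in the space of functions of uniform moderate growth on $[J(V')]$, of sums of products $\theta'\cdot\FJ(\Phi,\theta)$. Conversely, each product $\theta'\F'$ with $\F'\in\FJ_a(\Pi)$ equals $\F_a$ for some $\F\in\Pi$.
\end{itemize}

\begin{prop}\label{P:FJ}
\begin{enumerate}
\item[(a)] For each nondegenerate $B$ over $F$, exactly one Ikeda lift $\Pi_B\subset L^2_{\phi[n]}$ has a nonzero $B$-th Fourier coefficient. It has $W_v\simeq B_v$, and every Ikeda lift is of this form.
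\item[(b)] Let $n\ge2$. Then $\FJ_a(\Pi)\ne0$ if and only if $W_v\simeq\la a\perp W'_v$ for some $W_v'$ at each place of type 2. In that case, $\FJ_a(\Pi)$ is the Ikeda lift in $L^2_{\phi\mu^{-1}[n-1]}$ with spaces $W'_v$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{L:dps}(a) and Proposition \ref{P:L2}, $\FJ_a(\Pi)\subset L^2_{\phi\mu^{-1}[n-1]}$. The $(\la a\perp B')$-th coefficient of $\theta\F'$ at $1$ is the $B'$-th coefficient of $\F'$ times the value at $0$ of the Schwartz function defining $\theta$. So by (T),
\begin{equation}\label{E:coef}
\Pi\text{ has a nonzero }(\la a\perp B')\text{-th coefficient}\iff\FJ_a(\Pi)\text{ has a nonzero }B'\text{-th coefficient}.
\end{equation}

(a) Uniqueness and $W_v\simeq B_v$ follow from Lemma \ref{L:W}. If a Schwartz function on $N(F_v)$ acts nontrivially on $\Pi_v$, then $\Pi$ has a nonzero coefficient whose index lies in the support of its Fourier transform. We may impose such conditions at finitely many places at once. Since $I_n(\xi)|_N$ contains $C_c^\infty(N)$, every Ikeda lift has a nondegenerate coefficient.

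For existence, choose an Ikeda lift $\Pi''\subset L^2_{\phi\mu^n[2n]}$ with $W_v\simeq\HH^n$ at all real places of type 2. This is possible because the multiplicity formula imposes no condition if $\phi$ is cuspidal, and otherwise one sign condition, which can be met at a finite nonsplit place. At the remaining nonsplit real places, $\Pi''_v$ is of the form $I_{2n}(\xi)$. By the previous paragraph, $\Pi''$ has a nondegenerate coefficient $B''$ of signature $(n,n)$ at every nonsplit real place. By the Hasse principle, $B''\simeq\la{a_1}\perp\dots\perp\la{a_n}\perp B$. Now apply \eqref{E:coef} $n$ times.

(b) By (a) and \eqref{E:coef}, the constituents of $\FJ_a(\Pi)$ are the $\Pi_{B'}$ with $\Pi=\Pi_{\la a\perp B'}$. By Witt cancellation there is at most one, and its existence implies the stated condition. Conversely, assume the condition and write $\Pi=\Pi_B$. The form $B$ can fail to represent $a$ only at real places which are not of type 2. At those places we change the signs of two diagonal entries. This preserves the discriminant, so the new local forms again come from a global $B$, with the same $\Pi_B$. The new $B$ represents $a$ by the Hasse principle.
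\end{proof}

\section{The proof of the main theorem}\label{S:mt}
It remains to prove parts (2) and (3). When we pass from $\Pi$ to $\Pi'=\FJ_a(\Pi)$, we twist the parameters of $\Pi'$, and of the representations paired with it, by $\mu$. Thus $\phi$ stays the same, and the notation agrees with Theorem \ref{T:ggp}.

\subsection{Auxiliary representations}
At each step of the proof we choose a finite split place $u$ such that $\mu$ and the given representations are unramified at $u$, and $\phi_u$ is tempered. For a Hermitian space $V_0$ of dimension $k\ge1$, fix an irreducible supercuspidal representation $\rho$ of $\U(V_0)(F_u)\simeq\GL_k(F_u)$, ramified if $k=1$. Let $e$ be the idempotent of its Bernstein component.

A smooth function of uniform moderate growth on $[\U(V_0)]$ which is fixed by $e$ is cuspidal, and hence rapidly decreasing. We call an irreducible cuspidal representation \emph{auxiliary} if it is fixed by $e$. Its parameter is a single cuspidal representation of $\GL_k(\A_E)$, ramified at $u$. So it is generic and has no summand in common with $\phi$, before or after twisting by $\mu$. If $V_0=0$, the trivial representation counts as auxiliary.

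By weak approximation, for any unitary group $G$ we have:
\begin{itemize}
\item[(W)] A nonzero continuous function on $[G]$ is nonzero at some $g$ with $g_u=1$.
\end{itemize}

Let $V_0\subset V'$, and let $\Xi$ be a smooth representation of $\U(\HH\perp V')(F_u)$. We call a vector of $\Xi$ \emph{$e$-pure} if its image in $\Xi_Z$ is zero and its image in $\Xi_{Z,\psi_a}$ lies in $\omega_a\otimes e\FJ_a(\Xi)$ for every $a\in F_u^\times$. If an automorphic form $\Phi$ has an $e$-pure component at $u$, then $\Phi=\sum_{a\in F^\times}\Phi_a$, and every $\FJ(\Phi,\theta)$ is fixed by $e$.

\begin{lemm}\label{L:pure}
Every vector of $\omega_1\otimes e\FJ_1(\Xi)$ is the image of an $e$-pure vector.
\end{lemm}
\begin{proof}
Take any preimage $w$. An element $t$ of the torus $E_u^\times\subset\U(\HH)(F_u)$ normalizes $H(V')$ and commutes with $\U(V')$. It carries $\omega_1\otimes e\FJ_1(\Xi)$ to $\omega_a\otimes e\FJ_a(\Xi)$, where $a=N(t)^{\pm1}$. Since $w$ is fixed by an open subgroup of the torus, it has the required property for all $a$ in a compact open neighborhood $C\subset F_u^\times$ of $1$. Convolve $w$ with the function on $Z$ whose Fourier transform is the characteristic function of $C$.
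\end{proof}

\begin{lemm}\label{L:aux}
Let $\Sigma$ be an irreducible cuspidal representation of $\U(V)$ with generic parameter.
\begin{enumerate}
\item[(a)] If $V=V'\perp\la b$, then $\Sigma$ has a nonzero period (B) against some auxiliary representation of $\U(V')$.
\item[(b)] If $V=\HH\perp V'$ with $V'\ne0$, the same holds for the period $(\FJ_2)$, for some $a\in F^\times$.
\end{enumerate}
\end{lemm}
\begin{proof}
Take $V_0=V'$, which we may assume nonzero. Since $\Sigma_u$ is generic, Theorem \ref{T:ggp}(a) gives $e\Sigma_u\ne0$ in case (a), and $e\FJ_1(\Sigma_u)\ne0$ in case (b). So $\Sigma_u$ has a nonzero vector which is fixed by $e$, respectively $e$-pure. By (W), it is the $u$-component of some $\Phi\in\Sigma$ with $\Phi(1)\ne0$.

In case (a), $\Phi|_{\U(V')}$ is nonzero and fixed by $e$. In case (b), $\Phi_a(1)\ne0$ for some $a\ne0$, so by (T) some $\FJ(\Phi,\theta)$ is nonzero and fixed by $e$. In both cases we decompose this function in the cuspidal spectrum.
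\end{proof}

\subsection{See-saws}
We prove the theorem for $r\le1$ by induction, in the order
$$(r,m)=(1,0),\ (0,1),\ (1,1),\ (0,2),\ (1,2),\ \dots$$
For $(r,m)=(1,0)$ the lift is $\Pi=\Pi_{\la a}$ itself. By Theorem \ref{T:ggp}(a) in case $(\FJ_2)$ with $V'=0$, the label of $\Pi_v$ is $\ve(a)^{\dim x}$. Since $W_v\simeq\la a$, this is the assertion.

Both steps use the following consequence of the definitions. Suppose that $(\beta,\eta_\beta)\link a(\alpha,\eta_\alpha)$, where $\beta$ has the parity of $\phi$. Then $\zeta(x)=\ve(a)^{\dim x}[x,\alpha]$ extends $\eta_\beta$ to $\beta\oplus\phi$, and
\begin{equation}\label{E:ext}
(\beta\oplus y,\zeta)\link a(\alpha,\eta_\alpha[\cdot,y])\qquad\text{for $y=\phi$, and for $y=\mu_1$ in type 2.}
\end{equation}

\subsubsection*{From $(1,m-1)$ to $(0,m)$}
Here $n=m$. Write $V_1=V_1'\perp\la b$ and put $V_2'=\la b\perp V_2$. By Lemma \ref{L:aux}(a), $\pi$ has a nonzero period against an auxiliary representation $\pi'$ of $\U(V_1')$. Let $(\beta,\eta')$ be its labelled parameter. Then $L(\frac12,\lambda\times\beta^\vee)\ne0$, and $(\beta,\eta')\link{-b}(\lambda,\eta)$ at every nonsplit place.

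Let $\Sigma\subset L^2_{\lambda^\dagger}$ be an irreducible representation of $\U(V_2)$, and consider
$$\int_{[\U(V_1')]\times[\U(V_2)]}\F(g,h)\overline{f'(g)\Phi(h)}\,dg\,dh,\qquad\F\in\Pi,\ f'\in\pi',\ \Phi\in\Sigma.$$
Integrating first over $h$ gives the period of $\M_\Pi(\Sigma)\subset L^2_\lambda$ against $\pi'$. By Theorem \ref{T:ggp}, $\pi$ is the only constituent of $L^2_\lambda$ with such a period. So the integral is nonzero for some data exactly when $\pi\subset\M_\Pi(\Sigma)$, that is, when $\Sigma\subset\M_\Pi(\pi)$. Integrating first over $g$, we conclude:
\begin{equation}\label{E:ss1}
\Sigma\subset\M_\Pi(\pi)\iff\M_\Pi(\pi')\text{ has a nonzero period (B) against }\Sigma.
\end{equation}

Apply \eqref{E:ext} with $a=-b$ and $\alpha=\lambda$. By Lemma \ref{L:rel},
$$V(\beta\oplus\phi,\zeta)\simeq V(\lambda,\eta[\cdot,\phi])\perp\la{-b},\qquad V(\beta\oplus\mu_1,\zeta)\simeq V(\lambda,\eta[\cdot,\mu_1]).$$
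Since $V_1'\perp\HH\simeq V_1\perp\la{-b}$, condition $(C_0)$ holds for $\pi_v$ if and only if $(C_1)$ holds for $\pi'_v$ with this particular $\zeta$.

By induction, $\M_\Pi(\pi')$ is zero or irreducible, with parameter $(\beta\boxplus\phi)^\dagger$. By \eqref{E:dag} and \eqref{E:ext}, its component at $v$ is linked to $\Sigma_v$ exactly when their labelled parameters are $(\beta\oplus\phi,\zeta)^\dagger$ and $(\lambda,\eta[\cdot,\phi])^\dagger$. The central L-value of the pair is $L(\frac12,\lambda\times\beta^\vee)L(\frac12,\lambda\times\phi^\vee)$. So by induction and Theorem \ref{T:ggp}(c), the right side of \eqref{E:ss1} holds if and only if $(C_0)$ holds everywhere, $\Sigma\simeq\otimes_v\sigma_v$, and $L(\frac12,\lambda\times\phi^\vee)\ne0$.

Finally, suppose that $(C_0)$ holds everywhere and that this L-value is nonzero. Then $\epsilon(\frac12,x\times\phi^\vee)=1$ for each summand $x$ of $\lambda$. So $\otimes_v\sigma_v$ does occur in $L^2_{\lambda^\dagger}$, by the multiplicity formula. This completes the step.

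\subsubsection*{From $(0,m)$ to $(1,m)$}
Here $n=m+1\ge2$. Write $V_2=\HH\perp V_2'$, so that $V_2'\simeq V_1^-$. Let $\Sigma\subset L^2_{\lambda^\dagger\boxplus\phi}$ be irreducible. By Lemma \ref{L:aux}(b), for some $a$ it has a nonzero period against an auxiliary representation $\Sigma'$ of $\U(V_2')$. Write the twisted parameter of $\Sigma'$ as $\alpha^\dagger$. By Theorem \ref{T:ggp} and \eqref{E:dag},
\begin{equation}\label{E:LL}
L(\tfrac12,\alpha\times\lambda^\vee)\,L(\tfrac12,\alpha\times\phi^\vee)\ne0,
\end{equation}
and the labelled parameters of $\Sigma_v$ and $\Sigma'_v$ are $(\lambda\oplus\phi,\zeta)^\dagger$ and $(\alpha,\eta'[\cdot,\phi])^\dagger$, where
$$\zeta(x)=\ve(a)^{\dim x}[x,\alpha],\qquad\eta'(x)=\ve(-a)^{\dim x}[x,\lambda].$$
Thus $V(\lambda\oplus\phi,\zeta)\simeq V_1\perp\HH$ and $V(\alpha,\eta'[\cdot,\phi])\simeq V_1$. In type 2, \eqref{E:ext} and Lemma \ref{L:rel} give
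\begin{equation}\label{E:WW}
V(\lambda\oplus\mu_1,\zeta)\simeq\la a\perp V(\alpha,\eta'[\cdot,\mu_1]).
\end{equation}

Now consider
$$\int_{[\U(V_1)]\times[J(V_2')]}\F(g,h)\overline{f(g)\Phi'(h)\theta(h)}\,dg\,dh,\qquad\F\in\Pi,\ f\in\pi,\ \Phi'\in\Sigma',\ \theta\in\omega_a.$$
Integrating first over $g$, we see as before that it is nonzero for some data exactly when $\Sigma\subset\M_\Pi(\pi)$. On the other hand, it depends only on $\F_a$. By (T) we may replace $\F_a$ by $\theta_1\theta_2\F'$, where $\F'\in\Pi'=\FJ_a(\Pi)$ and $\theta_1,\theta_2$ are theta functions for $V_1,V_2'$. After integration over $[H(V_2')]$, the integral becomes
$$\la{\theta_2,\theta}\int_{[\U(V_1)]}\M_{\F'}(\Phi')\,\theta_1\,\overline f.$$
Hence $\Sigma\subset\M_\Pi(\pi)$ is equivalent to the following statement:
\begin{itemize}
\item[$(*)$] $\Pi'\ne0$, and $\pi$ has a nonzero period $(\FJ_0)$ against an irreducible cuspidal $\pi'$, with twisted parameter $\alpha$, such that $\Sigma'\subset\M_{\Pi'}(\pi')$.
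\end{itemize}

Assume $(*)$. Since $\pi_v$ is linked to $\pi'_v$, the label $\zeta$ extends $\eta$, and $\pi'_v$ has label $\eta'$. By induction $\pi'_v$ satisfies $(C_0)$. So \eqref{E:WW} and Proposition \ref{P:FJ}(b) give $V(\lambda\oplus\mu_1,\zeta)\simeq W_v$ in type 2. Thus $(C_1)$ holds with this $\zeta$, and $\Sigma\simeq\otimes_v\sigma_v$.

Conversely, assume that $(C_1)$ holds everywhere. By Proposition \ref{P:FJ}(a) the $W_v$ come from a global space. So by \eqref{E:zeta} and the multiplicity formula, $\otimes_v\sigma_v$ is automorphic, and we take it as $\Sigma$. Then $\zeta$ is the label in $(C_1)$, and $(\lambda,\eta)\link a(\alpha,\eta')$.

By Lemma \ref{L:rel}, \eqref{E:LL} and the multiplicity formula, the pairs $(\alpha_v,\eta'_v)$ define a cuspidal representation $\pi'$ of $\U(V_1)$. The period of $\pi$ against it is nonzero by Theorem \ref{T:ggp}(c). By \eqref{E:WW} and Proposition \ref{P:FJ}(b), $\Pi'$ is nonzero with $W'_v\simeq V(\alpha,\eta'[\cdot,\mu_1])$. So $\pi'$ satisfies $(C_0)$ everywhere. By \eqref{E:LL} and induction, $\M_{\Pi'}(\pi')=\Sigma'$. Thus $(*)$ holds, and the theorem is proved for $r\le1$.

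\subsection{Reduction to the case $r=1$}
Let $r\ge2$ and write $V_2=\HH\perp V_2'$. We prove part (2) by induction on $r$, taking $V_0=V_1$ in the definition of $e$.

\begin{prop}\label{P:down}
$\M_\Pi(\pi)\ne0$ if and only if, for some $a\in F^\times$, $\pi$ has a nonzero period $(\FJ_0)$ against an auxiliary $\pi'$ with $\M_{\FJ_a(\Pi)}(\pi')\ne0$.
\end{prop}
\begin{proof}
Put $\mathcal P(\F,f)=\int_{[\U(V_1)]}\F\overline f$. The lift is nonzero if and only if $\mathcal P\ne0$ on $\Pi\times\pi$.

Suppose that $a$ and $\pi'$ exist. The restrictions of the forms in $e\FJ_a(\Pi)$ span an invariant subspace of the cuspidal spectrum of $\U(V_1)$. It is not orthogonal to $\pi'$, so by multiplicity one its closure contains $\pi'$. Hence it is not orthogonal to some $f\overline\theta$. By (T), $\mathcal P(\F_a,f)\ne0$ for some $\F\in\Pi$, and so $\mathcal P\ne0$.

Conversely, suppose that the lift is nonzero. By Lemma \ref{L:dps}(a), (c) and Theorem \ref{T:ggp}(a), there is a nonzero $\U(V_1)(F_u)$-invariant functional
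$$\Pi_u\otimes\overline{\pi_u}\longrightarrow\omega_1\otimes\FJ_1(\Pi_u)\otimes\overline{\pi_u}\longrightarrow\omega_1\otimes\rho\otimes\overline{\pi_u}\longrightarrow\mathbb C.$$
By Lemma \ref{L:pure}, it is nonzero on some $\F_u\otimes\overline{f_u}$ with $\F_u$ $e$-pure. The space $(\Pi_u\otimes\overline{\pi_u})_{\U(V_1)}$ is irreducible by Lemma \ref{L:dps}(b), since unitary induction preserves irreducibility for general linear groups \cite{Be}. So it is generated by $\F_u\otimes\overline{f_u}$, and $\M_\F(f)\ne0$ for some $\F,f$ with these components at $u$.

By (W) we may assume $\mathcal P(\F,f)\ne0$. Then $\mathcal P(\F_a,f)\ne0$ for some $a\ne0$. By (T), some $\FJ(\F,\theta)|_{\U(V_1)}$ is not orthogonal to some $f\overline{\theta'}$. The first function is fixed by $e$. So by Parseval's formula, some auxiliary $\pi'$ is orthogonal to neither.
\end{proof}

By induction, Theorem \ref{T:ggp} and Proposition \ref{P:FJ}(b), this shows that the conditions $(C_r)$ are necessary. For sufficiency we must control $\pi'$ at all nonsplit places, which takes three lemmas.

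Call a nonsplit place \emph{good} if it is finite and unramified in $E$, the parameters $\lambda_v,\phi_v$ are unramified, $\eta_v=1$, and $d(W_v)=1$ in type 2. Almost all nonsplit places are good, by Proposition \ref{P:FJ}(a).

\begin{lemm}\label{L:good}
At a good place, $(C_r)$ holds for every $r\ge1$. For $r\ge2$, the element $a$ in $(C_r)$ may be prescribed.
\end{lemm}
\begin{proof}
For $r=1$ take $\zeta=1$. Let $r\ge2$. Up to isomorphism there is at most one $x\in\lambda$, and it is an unramified character. For a ramified character $y$ of the opposite parity, $[x,y]$ changes sign with the parity of the conductor of $y$. So there is a sum $\lambda'$ of $m$ such characters with $[x,\lambda']=\ve(a)$. With the appropriate label we have $\p\link a\p'\link{-a}\p$.

If $r=2$, then $\p'$ satisfies $(C_1)$, because $\lambda'$ and $\phi$ have no common constituent. If $r\ge3$, we return to $\p$, having removed a hyperbolic plane from $W$, and use $(C_{r-2})$.
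\end{proof}

\begin{lemm}\label{L:weak}
Let $v$ be nonsplit. If $\pi'_v$ is tempered and $\p_v\link a\p'_v$ in case $(\FJ_0)$, then $\pi'_v$ is weakly contained in $\pi_v\otimes\overline{\omega_a}$.
\end{lemm}
\begin{proof}
Suppose first that $\pi_v$ is tempered. The smooth matrix coefficients of $\pi_v\otimes\overline{\omega_a}$ lie in the Harish-Chandra Schwartz space. By Theorem \ref{T:ggp}(b), one of them has nonzero Fourier transform at $\pi'_v$. The assertion follows from the Plancherel formula and the continuity of this transform.

In general, write $\pi_v=\tau\rtimes\pi_0$. Here $\pi_0$ is tempered on some $\U(V'')$, and $\tau$ is irreducible generic on $\GL_k(E_v)$ with exponents in $(0,\frac12)$. Let $\tau^0$ be a unitary principal series in general position. Then $\pi^0=\tau^0\rtimes\pi_0$ is irreducible and tempered, and by \eqref{E:br} it is also linked to $\pi'_v$. So it suffices to show that $\pi^0\otimes\overline{\omega_a}$ is weakly contained in $\pi_v\otimes\overline{\omega_a}$.

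Realize $\omega_a$ on vector-valued functions on $E_v^k$. The inducing parabolic subgroup is transitive on $E_v^k\setminus\{0\}$. The stabilizer $P'$ is obtained by replacing $\GL_k$ by its mirabolic subgroup $R$. Hence the smooth vectors of $\pi_v\otimes\overline{\omega_a}$ contain the compactly induced representation $\mathrm{ind}_{P'}^{\U(V_1)}(\tau|_R\otimes\pi_0\otimes\nu)$, for a unitary representation $\nu$ of $P'$ independent of $\tau$.

By the theory of the Kirillov model \cite{Be,Ba,Ja}, $\tau|_R$ contains the space $\mathcal K$ of compactly supported Whittaker functions on $R$, and $\tau^\vee|_R$ contains $\overline{\mathcal K}$. Moreover, the invariant pairing restricts to the $L^2$-pairing on these spaces. So $\mathrm{ind}_{P'}^{\U(V_1)}(\mathcal K\otimes\pi_0\otimes\nu)$ and its matrix coefficients do not depend on $\tau$. For $\tau^0$ this subspace is dense in the Hilbert space. Thus the matrix coefficients of a dense subspace of $\pi^0\otimes\overline{\omega_a}$ are matrix coefficients of $\pi_v\otimes\overline{\omega_a}$. An element of the group $C^*$-algebra which kills the second representation therefore kills the first.
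\end{proof}

\begin{lemm}\label{L:BS}
Let $a\in F^\times$ and let $S$ be a finite set of nonsplit places. Suppose that for each nonsplit $v\notin S$, both $\pi_v$ and $\omega_a$ have nonzero vectors fixed by a hyperspecial subgroup $K_v$. Put $K=\prod K_v$. For $v\in S$ let $\pi_v^\circ$ be irreducible and weakly contained in $\pi_v\otimes\overline{\omega_a}$. Then there is a sequence of auxiliary representations $\pi'$, with nonzero $K$-fixed vectors and nonzero periods $(\FJ_0)$ with $\pi$, such that $\pi'_v\to\pi_v^\circ$ in the unitary dual for all $v\in S$.
\end{lemm}
\begin{proof}
Let $G$ be the product of the groups $\U(V_1)(F_v)$ for $v\in S\cup\{u\}$. Let $\mathcal X\subset L^2([\U(V_1)])$ be the closed span of the $f\overline\theta$ with $f\in\pi^K$ and $\theta\in\omega_a^K$. Choose another finite split place $t$, and an increasing sequence of lattices $\Lambda_j$ exhausting $V_1(F_t)$. For $y\in V_1(F_t)$, viewed in the Heisenberg group, put $\theta_y=\omega_a(y)\theta$.

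For $g\in\U(V_1)(\A)$ and $h\in G$, the function $y\mapsto\theta(ygh)\overline{\theta(yg)}$ is continuous on $V_1(F)\backslash V_1(\A)$. Its mean is $\la{\omega_a(h)\theta,\theta}$, and its supremum has moderate growth in $g$. The lattices $g_t\Lambda_j$ become equidistributed in this quotient, since no nontrivial character of it is trivial on $V_1(F_t)$. As $f$ is rapidly decreasing, dominated convergence gives
$$\frac1{\mathrm{vol}\,\Lambda_j}\int_{\Lambda_j}\la{h\cdot(f\overline{\theta_y}),f\overline{\theta_y}}\,dy\longrightarrow\la{\pi(h)f,f}\overline{\la{\omega_a(h)\theta,\theta}}.$$
So $\bigotimes_{v\in S\cup\{u\}}(\pi_v\otimes\overline{\omega_a})$ is weakly contained in $\mathcal X$.

By Theorem \ref{T:ggp}(a), $e(\pi_u\otimes\overline{\omega_a})\ne0$. Since $e$ is a central projection, $\otimes_{v\in S}\pi_v^\circ$ is weakly contained in $e\mathcal X$. This space lies in the Hilbert sum of the auxiliary representations which are not orthogonal to it. The lemma follows.
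\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
Assume that $(C_r)$ holds everywhere. Only the class of $a$ modulo norms matters in $(C_r)$. So by weak approximation, one $a\in F^\times$ serves at the finitely many nonsplit places which are not good. By Lemma \ref{L:good}, it serves at all nonsplit places. By Proposition \ref{P:FJ}(b), $\Pi'=\FJ_a(\Pi)$ is the Ikeda lift with spaces $W'_v$, where $W_v\simeq\la a\perp W'_v$.

Choose $S$ so large that every nonsplit $v\notin S$ has the following properties. It is good; $2a\kappa$ is a unit; $\psi_F$ and $\mu$ are unramified; and $\pi_v$ and $\omega_a$ have nonzero vectors fixed by the stabilizer $K_v$ of a selfdual lattice.

For $v\in S$, let $(\lambda',\eta')$ be given by $(C_r)$, and let $\lambda_0$ be the sum of the $x\in\lambda'$ of odd multiplicity. Consider the $m$-dimensional labelled parameters
\begin{equation}\label{E:fam}
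(\lambda_0\oplus\xi\oplus\xi^*,\ \eta'|_{\lambda_0}),\qquad\xi\text{ without conjugate selfdual constituents}.
\end{equation}
By \eqref{E:br} and \eqref{E:sp}, $\p_v$ is linked to each of them by $a$, and each satisfies $(C_{r-1})$ with $W'_v$. Choose one which is tempered and multiplicity free, and let $\pi_v^\circ$ be the corresponding representation. Lemmas \ref{L:weak} and \ref{L:BS} give a sequence of auxiliary representations $\pi'$ with $\pi'_v\to\pi^\circ_v$.

We claim that for $v\in S$, the twisted labelled parameter of $\pi'_v$ is eventually of the form \eqref{E:fam}. The infinitesimal character, or the cuspidal support if $v$ is finite, is continuous on the unitary dual. The exponents of the $\pi'_v$ are bounded away from $\pm\frac12$. So along a subsequence their parameters converge to a parameter with exponents in $(-\frac12,\frac12)$ and with the infinitesimal character of $\pi_v^\circ$. The only such parameter is that of $\pi_v^\circ$. Since it is multiplicity free, the constituents tending to those of $\lambda_0$ are eventually conjugate selfdual, hence constant, and the others are not conjugate selfdual. The link with $\pi_v$ forces the label to be $\eta'|_{\lambda_0}$. This proves the claim.

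Fix such a $\pi'$. Then $(\pi'_v,W'_v)$ satisfies $(C_{r-1})$ for $v\in S$. The other nonsplit places are good for $\pi'$ and $\Pi'$, so Lemma \ref{L:good} applies to them. By induction, $\M_{\Pi'}(\pi')\ne0$; when $r=2$ we use here that the parameter of $\pi'$ has no summand in common with $\phi$. By Proposition \ref{P:down}, $\M_\Pi(\pi)\ne0$.
\end{proof}

\begin{thebibliography}{KMSW}
\bibitem[At15]{At15} H. Atobe, \emph{Pullbacks of Hermitian Maass lifts}, J. Number Theory 153 (2015).
\bibitem[At20]{At20} H. Atobe, \emph{A theory of Miyawaki liftings: the Hilbert--Siegel case}, Math. Ann. 376 (2020).
\bibitem[AK]{AK} H. Atobe and H. Kojima, \emph{On the Miyawaki lifts of Hermitian modular forms}, J. Number Theory 185 (2018).
\bibitem[Ba]{Ba} E. M. Baruch, \emph{A proof of Kirillov's conjecture}, Ann. of Math. 158 (2003).
\bibitem[Be]{Be} J. Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$}, Lecture Notes in Math. 1041 (1984).
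\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Endoscopie et conjecture locale raffin\'ee de Gan--Gross--Prasad pour les groupes unitaires}, Compos. Math. 151 (2015).
\bibitem[BPCZ]{BPCZ} R. Beuzart-Plessis, P.-H. Chaudouard and M. Zydor, \emph{The global Gan--Gross--Prasad conjecture for unitary groups: the endoscopic case}, Publ. Math. IH\'ES 135 (2022).
\bibitem[BLX]{BLX} P. Boisseau, W. Lu and H. Xue, \emph{The global Gan--Gross--Prasad conjecture for Fourier--Jacobi periods on unitary groups III}, arXiv:2601.01738.
\bibitem[BS]{BS} M. Burger and P. Sarnak, \emph{Ramanujan duals II}, Invent. Math. 106 (1991).
\bibitem[CZ]{CZ} R. Chen and J. Zou, \emph{Arthur's multiplicity formula for even orthogonal and unitary groups}, arXiv:2103.07956.
\bibitem[GGP]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical L-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).
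\bibitem[GI]{GI} W. T. Gan and A. Ichino, \emph{The Gross--Prasad conjecture and local theta correspondence}, Invent. Math. 206 (2016).
\bibitem[Ik94]{Ik94} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. 34 (1994).
\bibitem[Ik06]{Ik06} T. Ikeda, \emph{Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture}, Duke Math. J. 131 (2006).
\bibitem[It19]{Ito} N. Ito, \emph{On Miyawaki lifts with respect to Hermitian Maass lifts}, arXiv preprint, November 2019.
\bibitem[It21]{Ito2} N. Ito, \emph{On branching laws of Speh representations}, arXiv:2110.14145.
\bibitem[Ja]{Ja} H. Jacquet, \emph{Distinction by the quasi-split unitary group}, Israel J. Math. 178 (2010).
\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).
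\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.
\bibitem[KY]{KY} H. H. Kim and T. Yamauchi, \emph{Non-vanishing of Miyawaki type lift}, arXiv:1807.06791.
\bibitem[Liu]{Liu} Y. Liu, \emph{Relative trace formulae toward Bessel and Fourier--Jacobi periods of unitary groups}, arXiv:1012.4538.
\bibitem[M\oe]{Moe} C. M\oe glin, \emph{Multiplicit\'e 1 dans les paquets d'Arthur aux places $p$-adiques}, Clay Math. Proc. 13 (2011).
\bibitem[MR]{MR} C. M\oe glin and D. Renard, \emph{Sur les paquets d'Arthur des groupes unitaires et quelques cons\'equences pour les groupes classiques non quasi-d\'eploy\'es}, Pacific J. Math. 299 (2019).
\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).
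\bibitem[MS]{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. 14 (2004).
\bibitem[Pr]{Pr} D. Prasad, \emph{Relating invariant linear form and local epsilon factors via global methods}, Duke Math. J. 138 (2007).
\bibitem[Ra]{Ra} D. Ramakrishnan, \emph{On the coefficients of cusp forms}, Math. Res. Lett. 4 (1997).
\bibitem[Ta]{Ta} N. Takeda, \emph{Even-degree Hermitian Ikeda lifts via Fourier--Jacobi descent}, arXiv:2609.17396.
\bibitem[Xue]{Xue} H. Xue, \emph{Bessel models for real unitary groups: the tempered case}, Duke Math. J. 172 (2023); \emph{Bessel models for unitary groups and Schwartz homology}, Amer. J. Math., to appear; \emph{Fourier--Jacobi models for real unitary groups}, J. Funct. Anal. 287 (2024).
\bibitem[Ya]{Ya} S. Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert--Hermitian cusp forms}, Trans. Amer. Math. Soc. 373 (2020).
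\bibitem[Zh]{Zh} W. Zhang, \emph{Fourier transform and the global Gan--Gross--Prasad conjecture for unitary groups}, Ann. of Math. 180 (2014).
\end{thebibliography}
\end{document}
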